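\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dmu}{\,d\mu}
\newcommand{\ct}[1]{\langle #1\rangle}

\title{A short proof of the law of the iterated logarithm for\\
lacunary discrepancy under measures with Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Technau and Zafeiropoulos proved that Philipp's bounded law of the iterated
logarithm for the discrepancy of a lacunary sequence $(n_kx)$ holds almost
everywhere for every probability measure with polynomial Fourier decay.
We give a short, self-contained proof. Both bounds follow from one telescoping
estimate for products of trigonometric polynomials. The lower bound needs no
Diophantine counting, no high moments and no divergence Borel--Cantelli lemma.
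The proof gives a smaller upper constant and allows real $n_k$.
\end{abstract}

\section{Introduction}

Let $(n_k)_{k\ge1}$ be positive real numbers and let $\mu$ be a Borel
probability measure on $\mathbb R$. Assume that, for some $q>1$ and $K,\eta>0$,
\begin{equation}\label{hyp}
\frac{n_{k+1}}{n_k}\ge q\quad(k\ge1),\qquad\qquad
\Big|\int e^{2\pi i\xi x}\dmu(x)\Big|\le K|\xi|^{-\eta}\quad(\xi\ne0).
\end{equation}
Since $|\widehat\mu|\le1$, the second condition just says that
$\widehat\mu(\xi)=O(|\xi|^{-\eta})$ as $|\xi|\to\infty$. Write $\{y\}$ for the
fractional part of $y$, and put
\[
D_N(x)=\sup_{0\le\alpha<\beta<1}
\Big|\frac{\#\{k\le N:\alpha\le\{n_kx\}\le\beta\}}{N}-(\beta-\alpha)\Big|,
\qquad
\Lambda(x)=\limsup_{N\to\infty}\frac{ND_N(x)}{\sqrt{N\log\log N}} .
\]

\begin{theorem}
Under \eqref{hyp}, for $\mu$-almost every $x$,
\[
\frac1{2\sqrt2}\le\Lambda(x)\le C_q:=30\sqrt{1+\frac{6}{\log q}} .
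\]
In particular,
\begin{equation}\label{TZ}
\frac14\le\Lambda(x)\le166+\frac{664}{\sqrt q-1}
\qquad\text{for $\mu$-almost every }x .
\end{equation}
\end{theorem}

To see that \eqref{TZ} follows, note that $C_q\le30\sqrt7<80$ if $q\ge e$.
If $q<e$, then $\sqrt q-1\le\log q$, and so
$C_q\le30+90/\log q\le30+90/(\sqrt q-1)$.

\paragraph{Previous results.}
For integer $n_k$ and Lebesgue measure, \eqref{TZ} is due to Philipp
\cite{Ph}. Its lower bound comes from the law of the iterated logarithm of
Erd\H os and G\'al \cite{EG}. Better constants are known in that case:
Fukuyama and Mitsuhata \cite{FM} gave an almost optimal upper constant, and
Aistleitner and Fukuyama \cite{AF} raised $1/4$ to $1/2$. Laws of the iterated
logarithm for lacunary trigonometric series under certain singular measures
were proved by Fukuyama \cite{Fu}.

For integer $n_k$ and measures on $[0,1)$ with polynomial Fourier decay,
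\eqref{TZ} is the main theorem of Technau and Zafeiropoulos
\cite[Theorem~1]{TZ}. It settled a conjecture of Haynes, Jensen and Kristensen
\cite{HJK}. The proof in \cite{TZ} is the only earlier one that I know. Its
upper bound uses $L^2(\mu)$ estimates for Fourier tails, alternating blocks of
growing length, and an estimate quoted from \cite{Ta,Ph} for the
near-resonances inside a block. Its lower bound counts solutions of
Diophantine inequalities in many variables, evaluates moments of order about
$\log\log N$, localises $\mu$ to intervals, and refers to \cite{EG} for the
remaining steps.

\paragraph{What is new.}
The contribution of this paper is a proof that needs none of those steps.
It rests on Lemma~\ref{product}, which is used in two ways.

\begin{itemize}
\item For the upper bound we cut the sawtooth function into dyadic frequency
ranges. For the $j$-th range we split the indices $k$ into $O(j+1)$ residue
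classes. There are no resonances within a class, and the cost of splitting is
absorbed by the $L^2$ norm $O(2^{-j/2})$ of the $j$-th piece.

\item For the lower bound we form Riesz products $R_m\ge0$ on successive
ranges of indices. Almost all the mass of $R_m\dmu$ lies where the $m$-th
cosine sum is large, while the averages of the $R_m$ tend to $1$ in
$L^2(\mu)$. So the cosine sums are large infinitely often, almost surely.
\end{itemize}

The constant $C_q$ and the extension to real $n_k$ are by-products. I claim no
novelty for the value $1/(2\sqrt2)$: the sharp lower bound for exponential
sums stated in \cite{TZ}, which we neither use nor reprove, would give $1/2$ by
the argument of \cite{AF}.

Several devices below are borrowed. Riesz products and the splitting of a
lacunary sequence into sparser ones are classical \cite{Zy}. Bounding an
exponential moment by a product of quadratic polynomials follows
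\cite{Ta,Ph,TZ}, and Stefanescu \cite{St} does this for a thinned sequence in
his work on dispersion. The union bound over dyadic blocks follows
\cite{EG,Ph}. Tilting a measure to produce a large deviation is Cram\'er's
idea. Inequality \eqref{koksma} is a case of a lemma in \cite{AF}.

Apart from elementary Fourier series, the inequalities of H\"older and Markov,
and the first Borel--Cantelli lemma, we quote only Bernstein's inequality
\cite{Zy}: a $1$-periodic trigonometric polynomial $W$ of degree at most $d$
satisfies $\sup|W'|\le2\pi d\sup|W|$.

\section{The product lemma}

For a finite sum $P(x)=\sum_\xi p_\xi e^{2\pi i\xi x}$ with real frequencies
$\xi$, write
\[
\ct P=p_0,\qquad \|P\|=\sum_\xi|p_\xi| .
\]
Then $\sup|P|\le\|P\|$ and $\|PQ\|\le\|P\|\,\|Q\|$. We say that $P$ has
\emph{band} $[A,B]$, where $0<A\le B$, if all its nonzero frequencies satisfy
$A\le|\xi|\le B$. A sequence of bands $[A_k,B_k]$ is \emph{separated} if
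$A_{k+1}\ge3B_k$ for all $k$. This property passes to subsequences.

Put $\gamma=1-2^{-\eta}$. Implied constants depend at most on $K,\eta,q,n_1$.

\begin{lemma}\label{product}
Let $P_1,\dots,P_n$ have separated bands $[A_k,B_k]$, and suppose that
$\|P_k-1\|\le\gamma$ for all $k$. Then, uniformly in $n$,
\[
\int\prod_{k=1}^nP_k\dmu=\big(1+O(A_1^{-\eta})\big)\prod_{k=1}^n\ct{P_k}.
\]
\end{lemma}

\begin{proof}
Write $P_k=\ct{P_k}(1+g_k)$. Then $\ct{g_k}=0$ and
$1+\|g_k\|\le1+\gamma/(1-\gamma)=2^\eta$. Consider the identity
\[
\prod_{k=1}^n(1+g_k)=1+\sum_{k=1}^n g_k\prod_{i<k}(1+g_i).
\]
The $k$-th summand has norm at most $2^{\eta k}$, and all its frequencies have
modulus at least
\[
A_k-(B_1+\dots+B_{k-1})\ge A_k\Big(1-\frac13-\frac19-\cdots\Big)
=\frac{A_k}2\ge\frac{3^kA_1}{6}.
\]
By \eqref{hyp}, its integral has modulus at most
$K(6/A_1)^\eta(2/3)^{\eta k}$. Now sum over $k$.
\end{proof}

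\section{The upper bound}

\begin{lemma}\label{tail}
Let $g$ be a real $1$-periodic trigonometric polynomial of degree at most
$d\ge1$, with $\ct g=0$, $\|g\|\le1$ and $\ct{g^2}\le\sigma^2$, where
$\sigma>0$. Let $r$ be an integer with $q^r\ge6d$. Then for every finite
nonempty $I\subset\mathbb N$ and every $\ell>0$,
\[
\mu\Big\{x:\Big|\sum_{k\in I}g(n_kx)\Big|>
2\sigma\sqrt{r|I|\ell}+\frac{2r\ell}\gamma\Big\}\ll e^{-\ell}.
\]
\end{lemma}

\begin{proof}
Write $S_J=\sum_{k\in J}g(n_kx)$ and let $0<t\le\gamma/2$. Since
$e^u\le1+u+u^2$ for $|u|\le1$, we have $e^{tg}\le P:=1+tg+t^2g^2$. Here
$\|P-1\|\le\gamma$ and $\ct P\le e^{t^2\sigma^2}$.

The polynomial $P(n_kx)$ has band $[n_k,2dn_k]$. These bands are separated
when $k$ runs through one residue class modulo $r$. Split $I$ into its residue
classes $I_1,\dots,I_r$. Lemma~\ref{product} gives
$\int e^{tS_{I_c}}\dmu\ll e^{t^2\sigma^2|I_c|}$ for each $c$, so by H\"older's
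inequality
\[
\int e^{tS_I/r}\dmu\le\prod_{c=1}^r\Big(\int e^{tS_{I_c}}\dmu\Big)^{1/r}
\ll e^{t^2\sigma^2|I|/r}.
\]
Markov's inequality gives
$\mu\{S_I>t\sigma^2|I|+r\ell/t\}\ll e^{-\ell}$. Take
$t=\min\big(\gamma/2,\ \sigma^{-1}\sqrt{r\ell/|I|}\big)$, and repeat the
argument for $-g$.
\end{proof}

For the rest of this section, let $M=2^m\le N<2M$ with $m\ge2$.

\paragraph{Step 1: reduction to trigonometric polynomials.}
Let $\psi(y)=\frac12-\{y\}$. For $0\le\alpha<\beta\le1$ we have
$\mathbf 1_{[\alpha,\beta)}(\{y\})-(\beta-\alpha)=\psi(y-\alpha)-\psi(y-\beta)$.
Closed intervals are decreasing limits of half-open ones, so
\[
ND_N(x)\le2\sup_a\Big|\sum_{k\le N}\psi(n_kx-a)\Big| .
\]
Put $\delta=M^{-1/2}$ and smooth $\psi$ by averaging:
\[
F(y)=\frac1{2\delta}\int_{-\delta}^{\delta}\psi(y+u)\,du
=\sum_{h\ge1}c_h\sin2\pi hy,
\qquad c_h=\frac1{\pi h}\cdot\frac{\sin2\pi h\delta}{2\pi h\delta}.
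\]
Since $\psi(y)+y$ is nondecreasing,
$F(y-\delta)-\delta\le\psi(y)\le F(y+\delta)+\delta$. Also
$\sum_{h\ge2M}|c_h|\ll1/(\delta M)=\delta$. At a cost of
$O(N\delta)=O(\sqrt M)$, we may therefore replace $\psi$ in the supremum by
$f_0+\dots+f_m$, where
\[
f_j(y)=\sum_{2^j\le h<2^{j+1}}c_h\sin2\pi hy .
\]
From $|c_h|\le1/(\pi h)$ we get $\|f_j\|\le1$ and
$\ct{f_j^2}\le\sigma_j^2:=2^{-j}/(2\pi^2)$.

Let $\Gamma_j=2^{-j-4}\mathbb Z\cap[0,1)$. Every real number is within
$2^{-j-5}$ of $\Gamma_j$ modulo $1$. If $W$ has degree at most $2^{j+1}$,
Bernstein's inequality gives $\sup|W|\le\max_{\Gamma_j}|W|+\frac\pi8\sup|W|$,
and hence $\sup|W|\le2\max_{\Gamma_j}|W|$. Applying this in the variable $a$,
we obtain, for every $x$,
\begin{equation}\label{reduce}
ND_N(x)\le4\sum_{j=0}^m\max_{a\in\Gamma_j}
\Big|\sum_{k\le N}f_j(n_kx-a)\Big|+O(\sqrt M).
\end{equation}

\paragraph{Step 2: a union bound.}
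For $0\le i\le m$, cut $\{1,\dots,2M\}$ into $2^{i+1}$ consecutive blocks of
length $2^{-i}M$, called the blocks of level $i$. For all $0\le i,j\le m$,
every block $I$ of level $i$ and every $a\in\Gamma_j$, apply Lemma~\ref{tail}
with
\[
g=f_j(\cdot-a),\quad d=2^{j+1},\quad\sigma=\sigma_j,\quad
r=r_j:=\Big\lceil\frac{j+3}{\log q}\Big\rceil,\quad \ell=2\log m+i+j .
\]
This is allowed because $q^{r_j}\ge e^{j+3}\ge6d$. The exceptional sets have
total measure
\[
\ll\sum_{i,j\ge0}2^{i+j}e^{-i-j}m^{-2}\ll m^{-2}.
\]
By the Borel--Cantelli lemma, for almost every $x$ and all large $m$, we have
\begin{equation}\label{blocks}
\Big|\sum_{k\in I}f_j(n_kx-a)\Big|\le
\frac2\pi\,2^{-(i+j)/2}\sqrt{r_jM}\,\big(\sqrt{\log m}+\sqrt{i+j}\,\big)+O(m^2)
\end{equation}
for all these $i,j,I,a$.

By the binary expansion of $N$, the set $\{1,\dots,N\}$ is a disjoint union of
blocks, at most one of each level. Insert \eqref{blocks} into \eqref{reduce}.
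The terms with $\sqrt{i+j}$ contribute $O(\sqrt M)$, and the errors contribute
$O(m^4)=O(\sqrt M)$. Since $M\log m\le(1+o(1))N\log\log N$, we get
\[
\Lambda(x)\le\frac{8w}\pi\sum_{j\ge0}2^{-j/2}\sqrt{r_j},
\qquad\text{where } w=\sum_{i\ge0}2^{-i/2}=2+\sqrt2 .
\]
Finally, $\sum_j j2^{-j/2}=(1+\sqrt2)w<3w$, so
$\sum_j2^{-j/2}r_j\le w(1+6/\log q)$. By the Cauchy--Schwarz inequality,
\[
\Lambda(x)\le\frac{8w^2}{\pi}\sqrt{1+\frac6{\log q}}\le C_q ,
\]
because $8w^2/\pi=29.68\ldots$ This proves the upper bound. \qed

\section{The lower bound}

For $-1<s<1$, the set $J_s=\{y\in[0,1):\cos2\pi y\le s\}$ is a closed
interval, and
$\cos2\pi y=\int_{-1}^1\big(|J_s|-\mathbf 1_{J_s}(\{y\})\big)\,ds$. Hence
\begin{equation}\label{koksma}
|S(N)|\le2ND_N(x),\qquad\text{where } S(N)=\sum_{k\le N}\cos2\pi n_kx .
\end{equation}
So it suffices to find large values of $S(N)$.

\paragraph{Step 1: Riesz products.}
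Fix an integer $r\ge1$, depending only on $q$, with $(q-1)q^r\ge6$. Fix an
integer $L>2r$ and put $\eps=1/L$. Cut the indices into blocks of length $L$,
omit the first $r$ indices of each block, and set
\[
U_b(x)=\sum_{bL+r<k\le(b+1)L}\cos2\pi n_kx\qquad(b\ge1).
\]
Then $\|U_b\|\le L$, $\ct{U_b}=0$ and $\ct{U_b^2}=v:=(L-r)/2$. The positive
frequencies of $U_b$ and $U_b^2$ have the form $n_k$, $n_k+n_l$, or $n_k-n_l$
with $l<k$, where $k$ and $l$ occur in $U_b$. Each of them is at least
\[
n_k-n_{k-1}\ge(q-1)n_{k-1}\ge(q-1)q^rn_{bL}\ge6n_{bL}.
\]
Thus every polynomial of degree at most two in $U_b$ has band
$[6n_{bL},\,2n_{(b+1)L}]$, and these bands are separated.

For $m\ge2$ let $\mathcal B_m=\{b:L^{m-2}\le b<L^{m-1}\}$. The corresponding
blocks cover the indices $L^{m-1}<k\le L^m$. Define
\[
T_m=\sum_{b\in\mathcal B_m}U_b,\qquad
V_m=v|\mathcal B_m|=\tfrac12(1-r\eps)(1-\eps)L^m,\qquad
R_m=\prod_{b\in\mathcal B_m}(1+\lambda_mU_b),
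\]
where $\lambda_m>0$ is given by
\[
\lambda_m^2V_m=(1-\eps)\log m .
\]
We have $\|\lambda_mU_b\|\le\lambda_mL\to0$ as $m\to\infty$. From now on $m$
is large, so that the factors of $R_m$ are positive and Lemma~\ref{product}
applies to each product below.

\paragraph{Step 2: the averages of the $R_m$ tend to $1$.}
The sets $\mathcal B_m$ are disjoint and $\ct{1+\lambda_mU_b}=1$. So
Lemma~\ref{product} gives
\[
\int R_m\dmu=1+o(1),\qquad\int R_mR_{m'}\dmu=1+o(1)
\]
as $M\to\infty$, uniformly for distinct $m,m'>M$. It also gives
\[
\int R_m^2\dmu\ll(1+\lambda_m^2v)^{|\mathcal B_m|}
\le e^{\lambda_m^2V_m}=m^{1-\eps}.
\]
Expanding the square, we find that
\begin{equation}\label{average}
\int\Big(\frac1M\sum_{M<m\le2M}R_m-1\Big)^2\dmu=o(1)+O(M^{-\eps})
\longrightarrow0 .
\end{equation}

\paragraph{Step 3: $R_m$ has little mass where $T_m$ is small.}
By Taylor's formula,
$(1+u)e^{-\eps u}=1+(1-\eps)u-(\eps-\eps^2/2)u^2+O(|u|^3)$ near $u=0$. So if
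$|u|$ is small enough in terms of $\eps$, then
\[
0\le(1+u)e^{-\eps u}\le1+(1-\eps)u-(\eps-\eps^2)u^2 .
\]
Put $u=\lambda_mU_b$, multiply over $b\in\mathcal B_m$, and apply
Lemma~\ref{product} to the right-hand side:
\[
\int R_me^{-\eps\lambda_mT_m}\dmu
\ll\big(1-(\eps-\eps^2)\lambda_m^2v\big)^{|\mathcal B_m|}
\le e^{-(\eps-\eps^2)\lambda_m^2V_m}.
\]
On the set $E_m=\{x:T_m(x)\le(1-2\eps)\lambda_mV_m\}$ we have
$e^{-\eps\lambda_mT_m}\ge e^{-(\eps-2\eps^2)\lambda_m^2V_m}$. Therefore
\begin{equation}\label{small}
\int_{E_m}R_m\dmu\ll e^{-\eps^2\lambda_m^2V_m}=m^{-\eps^2(1-\eps)}
\longrightarrow0 .
\end{equation}

Now fix $m_0$ and let $E=\bigcap_{m\ge m_0}E_m$. By \eqref{average},
\eqref{small} and the positivity of $R_m$,
\[
\mu(E)=\lim_{M\to\infty}\frac1M\sum_{M<m\le2M}\int_ER_m\dmu=0 .
\]
So almost every $x$ lies outside $E_m$ for infinitely many $m$. Inserting the
values of $\lambda_m$ and $V_m$, we get
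\begin{equation}\label{large}
\limsup_{m\to\infty}\frac{T_m(x)}{\sqrt{L^m\log m}}
\ge(1-2\eps)(1-\eps)\sqrt{\frac{1-r\eps}2}
\qquad\text{for almost every }x .
\end{equation}

\paragraph{Step 4: the omitted terms.}
The numbers $n_k$ with $k\equiv1,\dots,r\pmod L$ form a subsequence that again
satisfies \eqref{hyp}. Let $S'(N)$ be the cosine sum over its first $N$ terms.
Then
\[
T_m=S(L^m)-S(L^{m-1})-S'(rL^{m-1})+S'(rL^{m-2}).
\]
Each of the last three sums has at most $r\eps L^m$ terms. Apply
\eqref{koksma} to all four sums, and the upper bound of Section~3 to the last
three. Since $\log\log L^m\sim\log m$, this gives
\[
\limsup_{m\to\infty}\frac{T_m(x)}{\sqrt{L^m\log m}}
\le2\Lambda(x)+6C_q\sqrt{r\eps}
\qquad\text{for almost every }x .
\]
Compare this with \eqref{large}, and let $L\to\infty$ through the integers, so
that $\eps\to0$ with $r$ fixed. We obtain $2\Lambda(x)\ge1/\sqrt2$ for
$\mu$-almost every $x$. This completes the proof of the Theorem. \qed

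\end{document}
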